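\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of universality for H\'enon-like maps with stationary combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hazard's theorem that the renormalisations of a strongly dissipative H\'enon-like map, of any stationary combinatorial type, have a universal asymptotic form. The only renormalisation theory assumed is that of unimodal maps. One submultiplicative sum controls the Cantor set and the distortion, and one telescoping sum produces the universal function. The same two estimates show that the Cantor set is non-rigid and carries no continuous invariant line field.
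\end{abstract}

\section{Introduction}
\subsection{H\'enon Renormalisation}
De Carvalho, Lyubich and Martens~\cite{dCML} developed a period-doubling renormalisation theory for maps
\[
F(x,y)=(f(x)-\e(x,y),x),
\]
with $f$ unimodal and $\e$ small. Hazard~\cite{H} extended it to an arbitrary unimodal permutation $\upsilon$ of length $p>1$. An infinitely renormalisable $F$ has an invariant Cantor set $\OO$, with a unique invariant probability measure $\mu$ and a marked point $\tau$, the \emph{tip}. Its \emph{average Jacobian} is
\[
b=\exp\int_{\OO}\log|\Jac F|\,d\mu .
\]
Let $\I(\bar\e)$ be the class of infinitely renormalisable maps of type $\upsilon$ and thickness at most $\bar\e$ (Definition~\ref{def:class}). The main result of~\cite{H}, Theorem~6.1 there, is the following.

\begin{thm}[Universality at the tip]\label{thm:univ}
There are $0<\rho<1$ and a positive real-analytic function $a$ on $[0,1]$, both depending only on $\upsilon$, with the following property. If $\bar\e$ is small enough and $F\in\I(\bar\e)$, then
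\[
\R^nF(x,y)=\Bigl(f_n(x)-\iota^{p^n}b^{p^n}a(x)\,y\,\bigl(1+O(\rho^n)\bigr),\;x\Bigr)
\]
uniformly on $[0,1]^2$. Here $\iota=\pm1$ is the sign of $\Jac F$, and the unimodal maps $f_n$ converge exponentially to the unimodal fixed point $f_*$.
\end{thm}

We prove this together with its two companions, again for small $\bar\e$.

\begin{thm}[No continuous line fields]\label{thm:line}
If $F\in\I(\bar\e)$, then no continuous line field on $\OO$ is invariant under $DF$.
\end{thm}

\begin{thm}[Non-rigidity]\label{thm:rigid}
Let $F,\tilde F\in\I(\bar\e)$ have average Jacobians $b,\tilde b$. If a conjugacy $\pi\colon\OO\to\tilde\OO$ with $\pi(\tau)=\tilde\tau$ is $\alpha$-H\"older, then
\[
\alpha\le\frac12\Bigl(1+\frac{\log\tilde b}{\log b}\Bigr).
\]
\end{thm}

The proofs in~\cite{dCML,H}, and Nam's in higher dimensions~\cite{N}, study the coordinate change that conjugates $F^{p^n}$ to $\R^nF$. They split it into a linear part at the tip and a remainder, estimate the derivatives of the remainder by induction, and then find its limit. This fills Sections~4 and~5 of~\cite{H}, where the Cantor set needs a further argument with cross-ratios and variations of compositions. Yang~\cite{Y} proves convergence of renormalisation beyond the perturbative regime, using Pesin theory and a priori bounds.

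We make no such splitting. The coordinate changes are triangular, so the logarithm of their horizontal derivative is a sum over the levels of renormalisation. At the fixed point the summand is cohomologous to a constant, by Koenigs' linearisation theorem, and so the sum telescopes (Proposition~\ref{prop:tel}). The Cantor set and the distortion bound both come from the sum of the Lipschitz constants of the scope maps of a given depth. This sum is submultiplicative, so it is enough to make it small at one depth for the fixed point (Lemma~\ref{lem:sum}).

Much of the framework is due to~\cite{dCML,H}: the operator, the scope maps, the reason for hyperbolicity, the use of the chain rule and averaging on $\Jac\R^nF$, the formula for $a$, and the test points for Theorem~\ref{thm:rigid}. Our proof of Theorem~\ref{thm:line} adapts the orientation argument of~\cite{dCML} to all combinatorics. No result of those papers is assumed.

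Two comparisons with~\cite{H} are needed. Theorem~\ref{thm:rigid} is stated for the direction of $\pi$ treated in~\cite{dCML} and in the proof in~\cite{H}; the statement printed in~\cite{H} has the arrow reversed. Also, \cite{H} makes finer assertions on line fields, such as that the discontinuity must occur at the tip. We neither use nor prove those.

Section~\ref{sec:uni} recalls the unimodal theory. Section~\ref{sec:henon} constructs the operator and the Cantor set, and proves convergence of renormalisation. Section~\ref{sec:tip} contains the telescoping sum, and Section~\ref{sec:app} deduces the three theorems.

\subsection{Notations and Conventions}
Let $J=[0,1]$ and $B=J^2$. The plane has the maximum norm and the projections $\pi_x,\pi_y$. We write $\Jac F=\det DF$. Superscripts on $f$ and $F$ denote iterates, while those on $\phi$, $h$ and $\Psi$ are indices.

Let $V_\delta$ be the complex $\delta$-neighbourhood of $J$. Let $\A_\delta$ be the real Banach space of bounded holomorphic functions $\phi$ on $V_\delta^2$, real at real points, with $\phi(0,0)=\phi(1,0)=0$. The functions of $x$ alone form a closed subspace $\A^0_\delta$. We identify $\phi$ with the map $F=(\phi,\pi_x)$, and put $f=\phi(\cdot,0)$ and $\e=f-\phi$. Thus $\Jac F=-\partial_y\phi$. Maps in $\A_\delta^0$ are called \emph{degenerate}.

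Once $F$ is fixed, the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ may depend on $F$, but not on the levels $m,n$ or on the point. The number $\rho<1$ depends only on $\upsilon$ and is increased finitely many times.

\section{Unimodal Maps}\label{sec:uni}
\subsection{The Renormalisation Operator}
A real-analytic $f\colon J\to J$ with $f(0)=f(1)=0$ is \emph{unimodal} if it has one critical point $c_0$, which is non-degenerate, and exactly two fixed points, both expanding. It is \emph{renormalisable of type $\upsilon$} if there is an affine map $s$ from $J$ onto an interval $J^p\subset(0,1)$ around $c_0$ such that:
\begin{enumerate}
\item $\R f=s^{-1}\circ f^p\circ s$ is unimodal;
\item for $1\le k<p$, an interval $J^k\supset f^k(J^p)$ is mapped diffeomorphically onto $J^p$ by $f^{p-k}$;
\item $J^1,\dots,J^p$ have disjoint interiors and are permuted according to $\upsilon$.
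\end{enumerate}
All the $J^k$ lie in $(0,1)$. The \emph{scope maps} are the diffeomorphisms $h^k=(f^{p-k}|_{J^k})^{-1}\circ s\colon J\to J^k$. They satisfy
\begin{equation}\label{eq:h}
f\circ h^k=h^{k+1}\quad(k<p),\qquad h^p=s,\qquad f\circ s=h^1\circ\R f .
\end{equation}

\subsection{The Fixed Point and Hyperbolicity}
A fixed point of $\R$ is also renormalisable with period $p^n$. Its scope maps for this period, $h^k_n$ with $1\le k\le p^n$, are the $n$-fold compositions of $h^1,\dots,h^p$. The following theorem is all that we take from renormalisation theory.

\begin{thm}[Sullivan, McMullen, Lyubich]\label{thm:1d}
For each $\upsilon$ there are a unimodal map $f_*=\R f_*$ and a number $\theta<1$ such that:
\begin{enumerate}
\item the scope maps $h_n^k$ of $f_*$ have uniformly bounded distortion on $J$;
\item if $L\subset\A^0_\delta$ is a compact set of infinitely renormalisable maps of type $\upsilon$, then $\sup_{f\in L}\sup_J|\R^nf-f_*|\to0$;
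\item if $\delta$ is small and $\R^N$ maps a neighbourhood of $f_*$ in $\A^0_\delta$ analytically into $\A^0_{2\delta}$, then $D\R^N(f_*)$, acting on $\A_\delta^0$, has one simple eigenvalue of modulus greater than $1$, and the rest of its spectrum lies in $\{|z|\le\theta^N\}$.
\end{enumerate}
\end{thm}

Item (i) is part of the real bounds~\cite[Ch.~VI]{dMvS}. Item (ii) combines the complex bounds with McMullen's theorem~\cite{McM}, and (iii) is due to Lyubich~\cite{L}. See~\cite[Theorems 2.1, 2.2, 2.4]{dFdMP} and~\cite[\S\S1--2]{GY}.

\begin{rmk}
These results are usually stated for symmetric maps, and the passage to general maps is standard (compare~\cite[\S1]{GY}). A unimodal map is conjugate to a symmetric one by an analytic diffeomorphism $\chi$ of $J$. Renormalisation restricts $\chi$ to the central interval and rescales it, which multiplies $\chi''/\chi'$ by the length of that interval. So (ii) persists, and the extra eigenvalues in (iii) have modulus at most $|J^p|^N$. The non-zero eigenvalues do not depend on $\delta$, because their generalised eigenvectors lie in the range of every power of the derivative and so extend to a fixed domain.
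\end{rmk}

\begin{lem}\label{lem:1d}
For $f_*$ we have $\sum_k\sup_J|Dh_n^k|\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
The intervals $J^k$ miss a neighbourhood of $0$. By bounded distortion, the intervals of depth $n+1$ therefore miss a definite proportion of each interval $h_n^k(J)$ of depth $n$. Hence $\sum_k|h_n^k(J)|\to0$, and bounded distortion gives the claim.
\end{proof}

\section{H\'enon-like Maps}\label{sec:henon}
\subsection{The Renormalisation Operator}
Write $F^k=(\phi^k,\phi^{k-1})$, where $\phi^0=\pi_x$. The coordinate change of~\cite{dCML,H} is the \emph{scope map}
\begin{equation}\label{eq:scope}
\Psi(x,y)=(\psi(x,y),s(y)),\qquad \phi^{p-1}\circ\Psi=s\circ\pi_x,
\end{equation}
with $s$ affine. It is a local inverse of $(s^{-1}\circ\phi^{p-1},s^{-1}\circ\pi_y)$, so
\[
\R F=\Psi^{-1}\circ F^p\circ\Psi=(s^{-1}\circ\phi^{2p-1}\circ\Psi,\;\pi_x).
\]
The map $s$ is determined by asking that the first component vanish at $(0,0)$ and $(1,0)$. We denote its slope by $\lambda$, and set $\Psi^k=F^k\circ\Psi$ for $0\le k<p$. For a degenerate map these formulas give the unimodal renormalisation, and
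\begin{equation}\label{eq:deg}
\Psi^0=(h^1(x),h^p(y)),\qquad \Psi^k=(h^{k+1}(x),h^k(x))\quad(0<k<p).
\end{equation}

\begin{lem}\label{lem:R}
Let $f\in\A^0_\delta$ be renormalisable. Suppose $h^1$ is holomorphic near $\overline V_{\delta'}$ and $f^j(h^1(\overline V_{\delta'}))\subset V_\delta$ for $0\le j\le2p-2$; this holds for all small $\delta'$. Then for $F$ near $f$ in $\A_\delta$, the maps $\Psi^k$ and $\R F$ are defined on $V_{\delta'}^2$ and depend analytically on $F$.
\end{lem}
\begin{proof}
For $f$ itself, \eqref{eq:scope} reads $f^{p-1}\circ h^1=s$, so $(f^{p-1})'\neq0$ on $h^1(\overline V_{\delta'})$. For nearby $F$ and $s$, the Implicit Function Theorem solves~\eqref{eq:scope} uniquely for $\psi$ near $h^1$. The normalisation consists of two equations for $s(0)$ and $s(1)$. At $f$ they read $f^p(s(0))=s(0)$ and $f^p(s(1))=s(0)$. Since $(f^p)'(s(0))>1$ and $(f^p)'(s(1))\ne0$, the Implicit Function Theorem applies again.
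\end{proof}

Fix $\delta_0>0$ and a compact set $\K\subset\A^0_{\delta_0}$ of renormalisable unimodal maps of type $\upsilon$. After decreasing $\delta_0$ we may assume $f_*\in\K$.

\begin{defn}\label{def:class}
Let $\HH(\bar\e)$ be the set of $F\in\A_{\delta_0}$ with $f\in\K$ and $\|\e\|\le\bar\e$. By Lemma~\ref{lem:R} and compactness, $\R$ is defined on $\HH(\bar\e)$ when $\bar\e$ is small. Let $\I(\bar\e)$ be the set of $F$ such that $\Jac F\neq0$ on $B$ and $F_n=\R^nF\in\HH(\bar\e)$ for all $n\ge0$.
\end{defn}

This is the setting of~\cite{H}. There the renormalisable unimodal maps are taken from a compact class, and invariance of the space of infinitely renormalisable maps under $\R$ is a standing hypothesis. A subscript $n$ will mark the objects attached to $F_n$, and a subscript $*$ those attached to $F_*=(f_*,\pi_x)$.

\begin{lem}\label{lem:step}
Let $\eta>0$ be small, $B^+=[-\eta,1+\eta]^2$ and $B^-=[\eta,1-\eta]^2$. If $\bar\e$ is small enough, the following hold uniformly for $F\in\HH(\bar\e)$.
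\begin{enumerate}
\item $\Psi^k(B^+)\subset B^-$, the $p$ sets $\Psi^k(B^-)$ are disjoint, and $\R F(B)\subset B^+$.
\item $|\lambda|\asymp1$, and $|\partial_x\psi|\asymp1$ on $B^+$.
\item $|\partial_y\psi|\asymp|\Jac F|\circ\Psi$ on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:deg}, (i) and (ii) hold with room to spare on $\K$, and so they hold nearby. Differentiating~\eqref{eq:scope} in $y$ and using $\phi^{p-1}=\phi^{p-2}\circ F$ gives
\[
\partial_y\psi=\lambda\,\Bigl(\frac{(\partial_x\phi^{p-2})\circ F}{\partial_x\phi^{p-1}}\,\Jac F\Bigr)\circ\Psi .
\]
The fraction is close to $1/f'$ on $J^1$, which proves (iii).
\end{proof}

The chain rule applied to $\Psi\circ\R F=F^p\circ\Psi$ gives, for $z\in B$,
\begin{equation}\label{eq:jac1}
\Jac\R F(z)=\frac{\partial_x\psi(z)}{\partial_x\psi(\R F(z))}\prod_{k=0}^{p-1}\Jac F(\Psi^k(z)).
\end{equation}
Hence $\Jac\R F$ has no zero on $B$ if $\Jac F$ has none, and
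\begin{equation}\label{eq:super}
\sup_B|\Jac\R F|\le C\sup_B|\Jac F|^p,
\end{equation}
with $C$ uniform on $\HH(\bar\e)$. The same holds for all $F$ near $F_*$ in any $\A_\delta$.

\subsection{The Fixed Point and Hyperbolicity}
\begin{prop}\label{prop:conv}
For every small $\delta$ there is $N$ such that $F_*$ is a hyperbolic fixed point of $\R^N$ in $\A_\delta$, with a one-dimensional unstable manifold and a stable manifold of codimension one. If $\bar\e$ is small and $F\in\I(\bar\e)$, then $\|F_n-F_*\|=O(\rho^n)$ in $\A_\delta$.
\end{prop}
\begin{proof}
\emph{Hyperbolicity.} By Lemma~\ref{lem:1d} there are $N_0$ and $r>0$ such that $|Dh^k_{N_0}|<1/2$ on $V_r$ for all $k$. Take $\delta<\delta_0$ so small that $\overline V_{2\delta}$ and $f_*(\overline V_{2\delta})$ lie in $V_r$. Take a multiple $N$ of $N_0$ so large that every $h_N^k$ maps $V_r$ into $V_\delta$, and put $q=p^N$. By~\eqref{eq:h}, the points $f_*^j(h^1_N(x))$ with $j\le2q-2$ have the form $h_N^k(x)$ or $h^k_N(f_*(x))$. So Lemma~\ref{lem:R} applies with period $q$ and $\delta'=2\delta$.

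The resulting operator is $\R^N$. Indeed, $\pi_x\circ\Psi_j^{p-1}=s_j\circ\pi_x$ and $F^{q-1}\circ\Psi_0\circ\dots\circ\Psi_{N-1}=\Psi_0^{p-1}\circ\dots\circ\Psi_{N-1}^{p-1}$. Thus $\Psi_0\circ\dots\circ\Psi_{N-1}$ solves~\eqref{eq:scope} for the period $q$, and the solution is locally unique.

So $\R^N$ is analytic near $F_*$ in $\A_\delta$. By~\eqref{eq:super} its derivative at $F_*$ maps $\A_\delta$ into $\A_\delta^0$. Its non-zero spectrum is therefore that of Theorem~\ref{thm:1d}(iii). The Stable Manifold Theorem for maps of Banach spaces~\cite[\S5]{HPS} provides the two manifolds. It also shows that every $\R^N$-orbit converging to $F_*$ does so at the rate $\rho^{N}$ per step, for any fixed $\rho\in(\theta,1)$.

\emph{Convergence.} It remains to show that $F_n\to F_*$. By Montel's theorem the sequence $F_n$ is precompact in $\A_\delta$; let $L$ be its limit set. For small $\bar\e$, \eqref{eq:super} gives $\sup_B|\Jac F_n|\to0$. So the elements of $L$ are degenerate, and $L\subset\K$. As $\R$ is continuous at the points of $\K$, we have $\R L=L$. Theorem~\ref{thm:1d}(ii) now gives $L=\{F_*\}$.
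\end{proof}

By Lemma~\ref{lem:R}, $\Psi_n^k-\Psi_*^k=O(\rho^n)$ on a complex neighbourhood of $B$ that does not depend on $\bar\e$. We now fix $\eta$ so that this neighbourhood contains $B^+$, then fix $\bar\e$, and let $F\in\I(\bar\e)$. The Cauchy estimates give
\begin{equation}\label{eq:conv}
\|\Psi_n^k-\Psi_*^k\|_{C^2(B^+)}=O(\rho^n).
\end{equation}

\subsection{Scope Maps and the Renormalisation Cantor Set}
For $m\le n$ let
\[
\Psi_{m,n}=\Psi_m\circ\dots\circ\Psi_{n-1}=(\psi_{m,n}(x,y),s_{m,n}(y)),
\]
the identity if $m=n$. The affine map $s_{m,n}$ has slope $\lambda_{m,n}=\lambda_m\cdots\lambda_{n-1}$. Let $0\le k<p^{n-m}$ have base $p$ expansion $w_m+w_{m+1}p+\cdots$. Repeated use of $F_j^p\circ\Psi_j=\Psi_j\circ F_{j+1}$ gives, on $B$,
\begin{gather}
\Psi^k_{m,n}:=F_m^k\circ\Psi_{m,n}=\Psi_m^{w_m}\circ\dots\circ\Psi_{n-1}^{w_{n-1}},\label{eq:words}\\
F_m^{p^{n-m}}\circ\Psi_{m,n}=\Psi_{m,n}\circ F_n.\label{eq:conj}
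\end{gather}

\begin{lem}\label{lem:sum}
We have $S_{m,n}:=\sum_k\sup_B\|D\Psi^k_{m,n}\|=O(\rho^{n-m})$.
\end{lem}
\begin{proof}
For $F_*$, formula~\eqref{eq:deg} with period $p^N$ bounds $S_{0,N}$ by $2\sum_k\sup_J|Dh_N^k|$. By Lemma~\ref{lem:1d} this is less than $1/4$ for some $N$ depending only on $\upsilon$. By~\eqref{eq:conv}, our map $F$ has $S_{m,m+N}\le1/2$ for all large $m$, and $S_{m,m+1}$ is bounded. Finally, \eqref{eq:words} gives $S_{l,n}\le S_{l,m}S_{m,n}$.
\end{proof}

Since $\Psi_{n-1}(B^+)\subset B$, it follows that $\|D\Psi_{m,n}\|=O(\rho^{n-m})$ on $B^+$ as well.

\begin{prop}\label{prop:cantor}
The set $\OO=\bigcap_n\bigcup_k\Psi^k_{0,n}(B)$ is a Cantor set, on which $F$ acts as the $p$-adic adding machine.
\end{prop}
\begin{proof}
For a word $w=w_0w_1\dots$, the sets $\Psi_0^{w_0}\circ\dots\circ\Psi_{n-1}^{w_{n-1}}(B)$ are nested. By Lemma~\ref{lem:sum} they shrink uniformly to a point $\zeta(w)$, so $\zeta$ is a continuous map onto $\OO$. Each $\Psi_j^k$ is injective on $B$, because $\partial_x\psi_j$ and $\partial_y\phi_j$ do not vanish there. With Lemma~\ref{lem:step}(i), this makes $\zeta$ injective. By~\eqref{eq:words} we have $F(\zeta(w))=\zeta(1+w)$ if some $w_j\ne p-1$. The remaining word follows by continuity.
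\end{proof}

Let $\OO_n$ be the Cantor set of $F_n$. The \emph{pieces} $\Psi^k_{0,n}(\OO_n)$ partition $\OO$ and are permuted cyclically. The unique invariant probability measure $\mu$ gives each of them mass $p^{-n}$. As $|\Jac F|<1$ on $B$, we have $0<b<1$. The \emph{tip} is $\tau=\zeta(00\dots)$, and the tips $\tau_n$ of the $F_n$ satisfy $\Psi_{m,n}(\tau_n)=\tau_m$.

\section{Asymptotics around the Tip}\label{sec:tip}
Let $\sigma=|\lambda_*|<1$, let $c_j=f_*^j(c_0)$ be the critical orbit of $f_*$, and let $h$ be its scope map $h^1$. Then $\Psi_*=(h(x),s_*(y))$ and $s_*(c_0)=c_0$. Evaluating $h\circ f_*=f_*\circ s_*$ and its second derivative at $c_0$ gives
\[
h(c_1)=c_1,\qquad h'(c_1)=\sigma^2 .
\]
In particular $\Psi_*$ fixes $(c_1,c_0)$. Now $\tau_n$ lies in $\Psi_{n,n+l}(B)$, which has diameter $O(\rho^l)$ and, for fixed $l$, comes arbitrarily close to this fixed point as $n\to\infty$. Therefore
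\begin{equation}\label{eq:tips}
\tau_n\to(c_1,c_0).
\end{equation}

By Koenigs' theorem there is an analytic $v$ near $c_1$ with $v\circ h=\sigma^2v$ and $v'(c_1)=1$. On $[-\eta,1+\eta]$ we have $h'>0$, and by Lemma~\ref{lem:1d} every orbit tends to $c_1$. So the functional equation extends $v$ to this interval, with $v'>0$. The function $u=\log v'$ satisfies
\begin{equation}\label{eq:cohom}
\log(h'/\sigma^2)+u\circ h-u=0 .
\end{equation}

\begin{prop}\label{prop:tel}
For $m\le n$ and $z=(x,y)$, $z'=(x',y')$ in $B^+$,
\begin{gather}
|\lambda_{m,n}|\asymp\sigma^{n-m},\qquad|\partial_x\psi_{m,n}(z)|\asymp\sigma^{2(n-m)},\label{eq:size}\\
\frac{\partial_x\psi_{0,n}(z)}{\partial_x\psi_{0,n}(z')}=\frac{v'(x)}{v'(x')}\bigl(1+O(\rho^n)\bigr).\label{eq:ratio}
\end{gather}
\end{prop}
\begin{proof}
The estimate for $\lambda_{m,n}$ holds because $|\lambda_k|=\sigma+O(\rho^k)$. Put
\[
r_k=\log\bigl(|\partial_x\psi_k|/\sigma^2\bigr)+u\circ\psi_k-u\circ\pi_x .
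\]
By~\eqref{eq:cohom} and~\eqref{eq:conv}, $\|r_k\|_{C^1(B^+)}=O(\rho^k)$. The matrices $D\Psi_k$ are triangular, so $\partial_x\psi_{m,n}$ is the product of the $(\partial_x\psi_k)\circ\Psi_{k+1,n}$ for $m\le k<n$. When we sum the $r_k\circ\Psi_{k+1,n}$, the terms in $u$ telescope, leaving
\begin{equation}\label{eq:tel}
\log\frac{|\partial_x\psi_{m,n}|}{\sigma^{2(n-m)}}=u\circ\pi_x-u\circ\psi_{m,n}+\sum_{k=m}^{n-1}r_k\circ\Psi_{k+1,n}.
\end{equation}
The right side is bounded, which gives~\eqref{eq:size}.

Now let $m=0$. Since $\diam\Psi_{k,n}(B^+)=O(\rho^{n-k})$, each term on the right other than $u\circ\pi_x$ has oscillation $O(\rho^n)$ on $B^+$. There are $n+1$ such terms. As $\partial_x\psi_{0,n}$ has constant sign, \eqref{eq:ratio} follows after increasing $\rho$.
\end{proof}

\section{Three Applications}\label{sec:app}
\subsection{Universality at the Tip}
\begin{proof}[Proof of Theorem~\ref{thm:univ}]
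Let $z=(x,y)\in B$. The chain rule applied to~\eqref{eq:conj} gives
\[
\Jac F_n(z)=\frac{\partial_x\psi_{0,n}(z)}{\partial_x\psi_{0,n}(F_n(z))}\prod_{k=0}^{p^n-1}\Jac F(\Psi^k_{0,n}(z)).
\]
We have $\pi_xF_n(z)=f_*(x)+O(\rho^n)$. So by~\eqref{eq:ratio} the fraction equals $a(x)(1+O(\rho^n))$, where
\[
a(x)=\frac{v'(x)}{v'(f_*(x))}.
\]
This function is positive and analytic, and is determined by $f_*$.

The product has sign $\iota^{p^n}$. The function $\ell=\log|\Jac F|$ is Lipschitz on $B$, and $p^n\log b$ is the sum of its $\mu$-averages over the $p^n$ pieces of depth $n$. Hence, by Lemma~\ref{lem:sum},
\[
\Bigl|\sum_k\ell(\Psi^k_{0,n}(z))-p^n\log b\Bigr|\le C\sum_k\diam\Psi^k_{0,n}(B)=O(\rho^n).
\]
We conclude that
\begin{equation}\label{eq:jacn}
-\partial_y\phi_n(x,y)=\Jac F_n(x,y)=\iota^{p^n}b^{p^n}a(x)\bigl(1+O(\rho^n)\bigr).
\end{equation}
Integrating from $0$ to $y$ gives the formula. The maps $f_n=\phi_n(\cdot,0)$ lie in $\K$ and converge exponentially to $f_*$ by Proposition~\ref{prop:conv}.
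\end{proof}

The other two theorems need the remaining entry of $D\Psi_{m,n}$.

\begin{cor}\label{cor:tilt}
For $m<n$ we have $|\partial_y\psi_{m,n}|=O(\sigma^{n-m}b^{p^m})$ on $B$. If $m$ is large, then $|\partial_y\psi_{m,n}|\asymp\sigma^{n-m}b^{p^m}$.
\end{cor}
\begin{proof}
Multiplying the triangular matrices gives
\[
\partial_y\psi_{m,n}=\sum_{k=m}^{n-1}\bigl((\partial_x\psi_{m,k})\circ\Psi_{k,n}\bigr)\,\bigl((\partial_y\psi_k)\circ\Psi_{k+1,n}\bigr)\,\lambda_{k+1,n}.
\]
By~\eqref{eq:size}, Lemma~\ref{lem:step}(iii) and~\eqref{eq:jacn}, the $k$-th term has modulus comparable to $\sigma^{n-m}\sigma^{k-m}b^{p^k}$. The terms with $k>m$ therefore add up to $O(\sigma^{n-m}b^{p^{m+1}})$, and for large $m$ the first term dominates.
\end{proof}

\subsection{Invariant Line Fields}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
Suppose there is such a field. Its pullback by $\Psi_{0,n}$ is an $F_n$-invariant line field on $\OO_n$. Let $\xi_n=dx/dy\in\mathbb R\cup\{\infty\}$ be its slope. Then
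\begin{equation}\label{eq:slope}
\xi_n\circ F_n=\partial_x\phi_n+\frac{\partial_y\phi_n}{\xi_n},\qquad
\xi_0\circ\Psi_{0,n}=\frac{\xi_n\,\partial_x\psi_{0,n}+\partial_y\psi_{0,n}}{\lambda_{0,n}} .
\end{equation}
By the first formula, $|\xi_n|\le C$ at one of the points $\tau_n$, $F_n(\tau_n)$. By the second, with~\eqref{eq:size} and Corollary~\ref{cor:tilt}, $|\xi_0|\le C$ at points arbitrarily close to $\tau$. So the field is not horizontal at $\tau$.

We claim that for large $n$ the slope $\xi_n$ is finite, non-zero and of constant sign. Since $\OO$ is a Cantor set, the field is spanned by a continuous unit vector field $e$, and we may take $dy(e)>0$ near $\tau$. Write $DF\,e=M\cdot(e\circ F)$. For large $n$ the continuous function $M$ has constant sign on each piece of depth $n$. An orbit segment of length $p^n$ visits each piece once. So the product of $M$ along such a segment has a sign $\kappa$ that does not depend on the starting point.

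Let $e_n$ be the pullback of $e$ by $\Psi_{0,n}$. Then $DF_n\,e_n=M_n\cdot(e_n\circ F_n)$, where $M_n$ has sign $\kappa$. Moreover $dy(e_n)=dy(e\circ\Psi_{0,n})/\lambda_{0,n}$ is non-zero and of constant sign. Because $F_n$ has second component $x$, we have $dy(DF_n\,e_n)=\xi_n\,dy(e_n)$. Hence $\xi_n$ has sign $\kappa$, as claimed.

Pass to a subsequence on which $\kappa$ is constant. The critical orbit of $f_*$ is recurrent, is not periodic, and visits both sides of $c_0$. So there are $j\ge1$ and $\gamma>0$ with $\kappa f_*'(c_j)>\gamma$ and $\kappa f_*'(c_{j+1})<-\gamma$. Put $z=F_n^{j-1}(\tau_n)$ and $z'=F_n(z)$. By~\eqref{eq:tips}, for large $n$ we have $\kappa\,\partial_x\phi_n(z)>\gamma$ and $\kappa\,\partial_x\phi_n(z')<-\gamma$. The first formula in~\eqref{eq:slope} now reads
\[
|\xi_n\circ F_n|=\kappa\,\partial_x\phi_n+\partial_y\phi_n/|\xi_n| .
\]
At $z'$ it forces $\partial_y\phi_n(z')>\gamma|\xi_n(z')|$. So $\partial_y\phi_n$, which has no zero on $B$, is positive. At $z$ the formula then gives $|\xi_n(z')|>\gamma$. Thus $\partial_y\phi_n(z')>\gamma^2$, which contradicts $\partial_y\phi_n\to0$.
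\end{proof}

\subsection{Failure of Rigidity at the Tip}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By~\eqref{eq:size} and Corollary~\ref{cor:tilt}, $\Psi_{0,m}$ is $C\sigma^m$-Lipschitz on $B$, and it multiplies differences of $y$-coordinates by $\lambda_{0,m}$. By~\eqref{eq:tips}, the $y$-coordinates of $F_n(\tau_n)$ and $\tau_n$ differ by an amount tending to $c_1-c_0\neq0$. So $|F^{p^n}(\tau)-\tau|\asymp\sigma^n$, and likewise for $\tilde F$. This gives $\alpha\le1$, which suffices when $b\ge\tilde b$.

Let $m<n$ be large and put $(\Delta_x,\Delta_y)=\Psi_{m,n}(F_n(\tau_n))-\tau_m$. Then $|\Delta_y|\asymp\sigma^{n-m}$. The Mean Value Theorem for $\psi_{m,n}$ gives
\[
C^{-1}b^{p^m}-C\sigma^{n-m}\le\sigma^{m-n}|\Delta_x|\le C\bigl(b^{p^m}+\sigma^{n-m}\bigr).
\]
Apply $F_m$ to the two points. Their $y$-coordinates now differ by $\Delta_x$, and by~\eqref{eq:jacn} their distance is $O(|\Delta_x|+b^{p^m}|\Delta_y|)$. Applying $\Psi_{0,m}$ takes them to $F^{p^n+p^m}(\tau)$ and $F^{p^m}(\tau)$. The distance $d$ between these points therefore satisfies
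\[
C^{-1}b^{p^m}-C\sigma^{n-m}\le\sigma^{-n}d\le C\bigl(b^{p^m}+\sigma^{n-m}\bigr).
\]
The distance $\tilde d$ between their images under $\pi$ satisfies the same bounds with $\tilde b$ in place of $b$.

Suppose $b<\tilde b$. For each large $m$ choose $n$ with $\sigma^{n-m}\asymp b^{p^m}$. Then
\[
d\le C\sigma^mb^{2p^m},\qquad \tilde d\ge C^{-1}\sigma^mb^{p^m}\tilde b^{p^m}.
\]
Take logarithms in $\tilde d\le Cd^\alpha$, divide by $p^m$ and let $m\to\infty$. We obtain $\log b+\log\tilde b\le2\alpha\log b$. Since $\log b<0$, this is the required bound.
\end{proof}

\end{document}
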